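# Necessary and sufficient conditions for vacuum stability in the nonminimal supersymmetric standard model with lepton number violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the electroweak vacuum of the nonminimal supersymmetric standard model with lepton number violation is the absolute minimum of the tree level potential. For the aligned soft terms favored by neutrino masses, we minimize exactly over the singlet and all five Higgs and slepton doublets, including charged components and phases. We then show that a small lepton number violating coupling creates a deep charge breaking minimum unless $|A_{\tilde\lambda}+A_\kappa/3|^2\lesssim 2(m^2_{H_u}+m^2_{\tilde L})$. This bound does not weaken as the coupling tends to zero. A second new bound applies when lepton number is conserved. Finally, we obtain conditions which, apart from boundary cases, are necessary and sufficient for stability in the entire scalar field space for all small leptonic couplings, when the squarks are heavy and the down-type Higgs soft mass is not below those of the sleptons.

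## I. INTRODUCTION

Neutrino oscillations may originate in lepton number violation at the weak scale. The nonminimal supersymmetric standard model (NMSSM) offers an economical way to realize this, since its superpotential admits the term $\tilde\lambda_iL_iH_uS$, which generates neutrino masses without a new mass parameter [1,2].

The many scalar fields of a supersymmetric model can destabilize the electroweak vacuum, through directions which are unbounded from below (UFB) or through charge and color breaking (CCB) minima. The resulting constraints are well developed for the minimal model [3–5] and for its R-parity violating extensions [6,7].

For the NMSSM with lepton number violation, the problem was taken up by Chemtob and Pandita [8]. They restricted $\tilde\lambda_i$ numerically by requiring the absence of tachyons. They also examined several dangerous directions at a fixed value of the singlet field, and concluded from examples that lepton number violation can improve stability.

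The other analytic studies of the NMSSM known to us give necessary conditions, or treat special limits. Ellwanger and Hugonie [9] carried the UFB bounds over from the minimal model by freezing the singlet, and remarked that releasing it might give stronger constraints. Kanehata et al. [10] and later authors [11] compared the vacuum with minima along selected directions. The global minimum of the Higgs sector has been found numerically, point by point [12], and can break electric charge [13]. The analysis of the closely related $\mu\nu$SSM in Ref. [14] is numerical and restricted to real neutral fields. Recent work still relies on numerical searches [15].

In the present work we go beyond these results in three ways.

1. We minimize the potential exactly over the singlet and all Higgs and slepton doublets. When the charged Higgs boson satisfies $m^2_{H^\pm}\ge m_W^2+2|\mu|^2$, stability in these 22 real dimensions reduces to an explicit inequality in one variable, Eq. (III.7).
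2. We derive two bounds on the trilinear soft terms, Eqs. (IV.6) and (IV.9), which to our knowledge are new. The first shows that weak lepton number violation can destroy an absolutely stable vacuum.
3. We obtain a condition, Eq. (IV.11), which together with the first result is sufficient for stability against all scalar field configurations, for small leptonic couplings and heavy squarks. We also prove a converse.

We work at tree level and do not consider the lifetime of a metastable vacuum.

The plan of the paper is the following. Section II defines the model. Section III solves the doublet and singlet sector. Section IV treats the distant minima and the complete potential. Section V contains our conclusions, and the Appendix collects some identities.

## II. THE NMSSM WITH LEPTON NUMBER VIOLATION

### A. Superpotential and soft terms

We use the conventions of Ref. [8], with $L_A=(H_d,L_i)$ and $\tilde\lambda_A=(\lambda,\tilde\lambda_i)$, $A=0,\dots,3$. The superpotential is

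$$W=\tilde\lambda_AS\,L_AH_u-\frac\kappa3S^3+W_e+W_u+W_d,\tag{II.1}$$

where

$$W_e=\tfrac12\lambda_{ABk}L_AL_BE_k,\qquad W_u=\lambda^u_{jk}H_uQ_jU_k,\qquad W_d=\lambda'_{Ajk}L_AQ_jD_k .$$

Here $E,U,D$ are the conjugate singlet fields, $\lambda_{0jk}=y_j\delta_{jk}$ are the lepton Yukawa couplings, and $\kappa>0$. With $F_\alpha=\partial W/\partial\phi_\alpha$, the potential is

$$V=\sum_\alpha|F_\alpha|^2+V_D+V_m-2\,\mathrm{Re}\,T,\tag{II.2}$$

$$V_m=m_{H_u}^2|H_u|^2+m^2_{AB}L_A^\dagger L_B+m_S^2|S|^2+E^\dagger m_E^2E+\text{squark masses},$$

$$T=\sum_AA_{\tilde\lambda_A}\tilde\lambda_AS\,L_AH_u+\tfrac13A_\kappa\kappa S^3+A_eW_e+A_uW_u+A_dW_d .$$

The $A$ parameters may be complex. The sign of $A_\kappa$ is opposite to that in Ref. [10].

We choose the gauge $H_u=(0,h)$ with $h\ge0$, and write $L_A=(n_A,c_A)$ for the neutral and charged components. When the squarks vanish,

$$\begin{aligned}F_S&=\tilde\lambda_An_Ah-\kappa S^2,&F_h&=S\tilde\lambda_An_A,&F_{H_u^+}&=-S\tilde\lambda_Ac_A,\\ F_{n_A}&=\tilde\lambda_ASh+\lambda_{ABk}c_BE_k,&F_{c_B}&=\lambda_{ABk}n_AE_k,&F_{E_k}&=\lambda_{ABk}n_Ac_B,\end{aligned}\tag{II.3}$$

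and

$$V_D=\frac{g_1^2}8D_1^2+\frac{g_2^2}8\left(D_2^2+4|n^\dagger c|^2\right),\tag{II.4}$$

with $D_1=h^2-|n|^2-|c|^2+2|E|^2$ and $D_2=h^2-|n|^2+|c|^2$. We write $g^2=g_1^2+g_2^2$ and $w=\tilde\lambda_ASn_Ah$.

### B. Alignment and choice of parameters

Small neutrino masses require the vectors $\tilde\lambda_A$, $A_{\tilde\lambda_A}\tilde\lambda_A$ and $\langle n_A\rangle^*$ to be nearly parallel [2,8]. As in the numerical work of Ref. [8], we take this alignment to be exact, except in Sec. IV B, where it is not needed. Then $A_{\tilde\lambda_A}=A_\lambda$, and

$$H=\tilde\lambda_AL_A/\bar\lambda,\qquad \bar\lambda^2=\textstyle\sum_A|\tilde\lambda_A|^2,$$

is an eigenstate of $m^2_{AB}$, with eigenvalue $m_H^2$. The ratios $\tilde\lambda_i/\lambda$ are unrestricted.

We call $(H,\ell_i)$ the aligned basis. In it, $\tilde\lambda_A=(\bar\lambda,0,0,0)$ and lepton number violation resides in $W_e$ and $W_d$. We denote by $m_\ell^2$ the smallest soft squared mass of the $\ell_i$, and define

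$$\bar A=A_\lambda+\tfrac13A_\kappa,\qquad m_\pm^2=\tfrac12(m_H^2\pm m_{H_u}^2),\qquad m_{LH}^2=m_{H_u}^2+m_\ell^2 .\tag{II.5}$$

The regular vacuum has $\langle S\rangle=x$, $\mu=\bar\lambda x$, $\tan\bar\beta=\langle h\rangle/|\langle H\rangle|$ and energy $V_{MIN}$. Its stationarity conditions give the usual relations

$$2m_+^2=m_{H^\pm}^2-m_W^2-2|\mu|^2,\qquad 2m_-^2=-\cos2\bar\beta\,(m_{H^\pm}^2-m_W^2+m_Z^2).\tag{II.6}$$

We assume $m_-^2\ge0$, which holds for $\tan\bar\beta\ge1$, and positive slepton soft masses.

## III. GLOBAL MINIMUM OF THE DOUBLET AND SINGLET SECTOR

Let $V_0$ be the potential with the squarks and the couplings $\lambda_{ABk}$ set to zero. For $E=0$ and vanishing squarks, the true potential is $V_0+\sum_k|F_{E_k}|^2$. The minimizing configurations found below have $E=F_E=0$. Hence $\inf V_0$ is also the infimum of the true potential over $S,H_u,L_A$, for any $\lambda_{ABk}$.

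At $S=0$, a sneutrino field $|\ell_i|=h$ is $F$- and $D$-flat for every value of $\tilde\lambda_i$. For the lightest sneutrino it gives $V=m_{LH}^2h^2$. Lepton number violation therefore never lifts this direction, and we must have $m_{LH}^2\ge0$.

### A. Elimination of the doublets

We work in the aligned basis and introduce

$$R=|H_u|^2+|H|^2,\quad \Delta=|H_u|^2-|H|^2,\quad z=|HH_u|,\quad P=\sqrt{R^2-4z^2},\quad Y=\sum_i|\ell_i|^2 .$$

Since $P^2-\Delta^2=4h^2|c_0|^2$, we have $P\ge|\Delta|$, with equality for neutral Higgs fields.

The Higgs doublets contribute a vector of length $P$ to the $SU(2)$ $D$-term, and the sleptons contribute one of length at most $Y$. Also, $D_1\ge\Delta-Y$. With $[X]_+=\max(X,0)$, it follows that $V_0\ge V_S+\mathcal U$, where

$$V_S=\kappa^2|S|^4+m_S^2|S|^2-\tfrac23\kappa\,\mathrm{Re}(A_\kappa S^3),$$

$$\mathcal U=\sigma R-m_-^2\Delta+\bar\lambda^2z^2-2bz+m_\ell^2Y+\frac{g_1^2}8[\Delta-Y]_+^2+\frac{g_2^2}8[P-Y]_+^2,\tag{III.1}$$

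and

$$\sigma=m_+^2+\bar\lambda^2|S|^2,\qquad b=\bar\lambda\,|A_\lambda S+\kappa S^{*2}| .$$

With $E=0$ and a suitable phase of $H$, equality holds on two families of configurations:

- (a) neutral fields with $P=\Delta\ge Y$, where $Y$ is carried by the lightest sneutrino;
- (b) Higgs fields alone, with $\Delta\ge0$.

We now show that the infimum of $\mathcal U$ at fixed $S$ can be computed on one of these families.

**The case $\sigma\ge0$.** Regard $P,\Delta,z,Y$ as independent, with $R=(P^2+4z^2)^{1/2}$. Then $\mathcal U$ is nondecreasing in $P$, so we may set $P=|\Delta|$. A negative $\Delta$ may be replaced by zero, and a value $Y>\Delta$ by $\Delta$, without raising $\mathcal U$. This leaves family (a).

The square root is removed by the identity

$$\sigma R=\inf_{\tau>0}\left[\frac{2\sigma^2}\tau+\frac\tau8(\Delta^2+4z^2)\right].\tag{III.2}$$

Infima can be taken in any order, and at fixed $\tau$ the problem is quadratic and convex. The terms in $z$ have minimum $-2b^2/(2\bar\lambda^2+\tau)$. The terms in $\Delta$ and $Y$ are minimized at $\Delta=4(m_-^2-d)/\tau$ and $\Delta-Y=4d/g^2$, where they equal $-\mathcal E(\tau)$, with

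$$\mathcal E(\tau)=\frac{2d^2}{g^2}+\frac{2(m_-^2-d)^2}\tau,\qquad d=\min\left(m_\ell^2,\ \frac{g^2m_-^2}{g^2+\tau}\right).\tag{III.3}$$

The first entry of $d$ corresponds to $Y>0$ and the second to $Y=0$. Thus

$$\inf\mathcal U=\inf_{\tau>0}\left[\frac{2\sigma^2}\tau-\frac{2b^2}{2\bar\lambda^2+\tau}-\mathcal E(\tau)\right].\tag{III.4}$$

**The case $\sigma<0$.** Replace $(P,\Delta,Y)$ by $([P-Y]_+,[\Delta-Y]_+,0)$ at fixed $z$. The $D$-terms in Eq. (III.1) do not change, and neither $R$ nor $\Delta$ decreases by more than $Y$. Therefore $\mathcal U$ falls by at least

$$(m_\ell^2+\sigma-m_-^2)\,Y=(m_{LH}^2+\bar\lambda^2|S|^2)\,Y\ge0 .$$

This leaves family (b), a two doublet problem, to which we apply the Lagrange multiplier method of Ref. [16]. For $0<t\le g_2^2$ and $t<2\bar\lambda^2$, one has identically

$$\mathcal U=\frac t8(R-R_t)^2+\frac{g^2-t}8(\Delta-\Delta_t)^2+\frac{2\bar\lambda^2-t}2(z-z_t)^2+\frac{g_2^2-t}8(R^2-\Delta^2-4z^2)-\Gamma(t),$$

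where $R_t=-4\sigma/t$, $\Delta_t=4m_-^2/(g^2-t)$, $z_t=2b/(2\bar\lambda^2-t)$, and

$$\Gamma(t)=\frac{2\sigma^2}t+\frac{2m_-^4}{g^2-t}+\frac{2b^2}{2\bar\lambda^2-t}.\tag{III.5}$$

Hence $\mathcal U\ge-\Gamma(t)$. The function $\Gamma$ is convex, diverges as $t\to0$, and satisfies $-8\Gamma'=R_t^2-\Delta_t^2-4z_t^2$. There are three possibilities.

- If $\Gamma'$ vanishes in the allowed interval, the point $(R_t,\Delta_t,z_t)$ is neutral and attains the bound.
- If $\Gamma'<0$ at $t=g_2^2<2\bar\lambda^2$, this point attains the bound and breaks electric charge.
- If $\Gamma$ decreases up to $t=2\bar\lambda^2\le g_2^2$, then $b=0$ and the third square drops out at the endpoint. We may then choose $z$ so that the point is neutral, and the bound is again attained.

In every case, $\inf\mathcal U=-\inf_t\Gamma(t)$.

### B. The stability criterion

Suppose first that $m_+^2\ge0$, that is, $m_{H^\pm}^2\ge m_W^2+2|\mu|^2$. Then Eq. (III.4) holds for all $S$. At fixed $\tau$, its dependence on $S$ has the same form as $V_S$, so the singlet can be eliminated too.

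Put $s=|S|$ and $\zeta=2\bar\lambda^2/(2\bar\lambda^2+\tau)$. After minimizing over the phase of $S$, the sum of $V_S$ and the bracket in Eq. (III.4) is $p_4s^4-2p_3s^3+p_2s^2+p_0$, with

$$\begin{aligned}p_4&=(1-\zeta)\kappa^2+2\bar\lambda^4/\tau,&p_3&=\kappa\,|\zeta A_\lambda+A_\kappa/3|,\\ p_2&=m_S^2-\zeta|A_\lambda|^2+4\bar\lambda^2m_+^2/\tau,&p_0&=2m_+^4/\tau-\mathcal E(\tau).\end{aligned}$$

Its minimum over $s\ge0$ is

$$\mathcal F(\tau)=\begin{cases}p_0,&p_3^2\le p_2p_4,\\ p_0-\tfrac12s_+^2(p_3s_+-p_2),&p_3^2>p_2p_4,\end{cases}\qquad s_+=\frac{3p_3+\sqrt{9p_3^2-8p_2p_4}}{4p_4}.\tag{III.6}$$

We conclude that $\inf V_0=\inf_\tau\mathcal F(\tau)$. *The regular vacuum is a global minimum over $S,H_u,L_A$ if and only if*

$$\mathcal F(\tau)\ge V_{MIN}\quad\text{for all }\tau>0 .\tag{III.7}$$

This inequality accounts for every direction in these fields, including those of Refs. [10,11], for arbitrary phases.

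For $m_+^2<0$, let $s_c^2=-m_+^2/\bar\lambda^2$. In Eq. (III.7) the quartic is then minimized over $s\ge s_c$, so that its minimum is at $s_c$ or $s_+$. One must require in addition

$$m_{LH}^2\ge0,\qquad V_S-\inf_t\Gamma(t)\ge V_{MIN}\quad\text{for }|S|<s_c .\tag{III.8}$$

These conditions are again necessary and sufficient. We refer to the two cases together as the doublet criterion.

### C. Implications for charge breaking and for $\tilde\lambda_i$

The minimum at fixed $S$ can be chosen neutral unless $\sigma<0$, $2\bar\lambda^2>g_2^2$ and $\Gamma'(g_2^2)<0$. These conditions imply $-m_+^2>m_-^2g_2^2/g_1^2$. By Eq. (II.6), a charge breaking configuration in this sector can thus lie below all neutral ones only if

$$\bar\lambda^2>\frac{g_2^2}2,\qquad|\cos2\bar\beta|<\frac{g_1^2}{g_2^2}\,\frac{2|\mu|^2+m_W^2-m_{H^\pm}^2}{m_{H^\pm}^2-m_W^2+m_Z^2}.\tag{III.9}$$

This is in line with the numerical examples of Krauss et al. [13], which have large $|\lambda|$ and $\tan\beta=1.02$.

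In Ref. [8], a single real $\tilde\lambda_i$ is varied while the diagonal entry $m^2_{\tilde L_i}$ of the original basis is held fixed. The corresponding eigenvalue is

$$m_{\ell_i}^2=m^2_{\tilde L_i}-(\tilde\lambda_i/\lambda)^2(m_H^2-m^2_{\tilde L_i}).$$

The sneutrino has squared mass $m^2_{\ell_i}+\frac12m_Z^2\cos2\bar\beta$. Requiring both this quantity and $m_{LH}^2$ to be nonnegative gives

$$\left(\frac{\tilde\lambda_i}\lambda\right)^2(m_H^2-m^2_{\tilde L_i})\le m^2_{\tilde L_i}+\min\left(\tfrac12m_Z^2\cos2\bar\beta,\ m^2_{H_u}\right).\tag{III.10}$$

The first entry is the sneutrino tachyon bound in closed form. It tightens as $\tan\beta$ and $x$ grow, because $m_H^2$ grows, which is the trend observed in Ref. [8]. The second entry is stronger whenever $m_{H_u}^2<\frac12m_Z^2\cos2\bar\beta$.

## IV. CONSTRAINTS FROM DISTANT CHARGE AND COLOR BREAKING MINIMA

### A. General considerations

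We now restore $W_e$. The UFB-3 direction [4,5] uses a pair of charged sleptons to cancel the $F$-term of $H_d$. We combine this with the cancellation of $F_S$, which was used in the neutral sector in Ref. [10].

Along the resulting rays, parameterized by $\varphi>0$, we shall find

$$V=K\frac{|w|^2}{\varphi^2}-2\,\mathrm{Re}(\mathcal Aw)+\mathcal M^2\varphi^2,\qquad|w|=\gamma\varphi^3,\tag{IV.1}$$

where the phase of $w$ is free. At $\varphi_*=|\mathcal A|/(K\gamma)$, the best phase gives $V=\varphi_*^2(\mathcal M^2-|\mathcal A|^2/K)$. Stability therefore requires

$$|\mathcal A|^2\le K\left(\mathcal M^2-V_{MIN}/\varphi_*^2\right).\tag{IV.2}$$

As usual [5], in applications the running parameters should be evaluated at a scale of order $g\varphi_*$.

### B. The minimum induced by lepton number violation

Consider the setting of Ref. [8]: the original basis, with $\lambda_{ijk}=0$, $\lambda>0$ and one coupling $\tilde\lambda_i>0$. Set $H_d=0$, take $j\ne i$, and choose

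$$|c_j|^2=|E_j|^2=\rho h^2,\qquad|n_i|^2=(1+\rho)h^2,\qquad\kappa S^2=\tilde\lambda_in_ih,\qquad y_jc_jE_j=-\lambda Sh .\tag{IV.3}$$

These relations are compatible when $\rho$ is the positive root of

$$\frac{\rho^2}{\sqrt{1+\rho}}=\frac{\lambda^2\tilde\lambda_i}{\kappa y_j^2}.\tag{IV.4}$$

The phase of $S$ remains free. All $D$-terms vanish. By Eq. (II.3), the only nonzero $F$-terms are $F_h=w/h$ and $F_{n_i}=w/n_i$. Moreover, $w=\kappa S^3$ and $W_e=0$. We obtain Eq. (IV.1) with $\varphi=h$ and

$$\begin{aligned}\mathcal A&=A_{\tilde\lambda_i}+\tfrac13A_\kappa,\qquad K=\frac{2+\rho}{1+\rho},\qquad\gamma=\kappa\left(\frac{y_j\rho}\lambda\right)^3,\\ \mathcal M^2&=m^2_{H_u}+m^2_{\tilde L_i}+\rho\,(m^2_{\tilde L_i}+m^2_{\tilde L_j}+m^2_{E_j})+\left(\frac{y_j\rho}{\lambda}\right)^2m_S^2 .\end{aligned}\tag{IV.5}$$

Equations (IV.2) and (IV.5) give a necessary condition at any value of the couplings. For $0<\tilde\lambda_i\ll\kappa y_j^2/\lambda^2$ we have $\rho\to0$, and the condition tends to

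$$\boxed{\ \left|A_{\tilde\lambda_i}+\tfrac13A_\kappa\right|^2\le2\,(m^2_{H_u}+m^2_{\tilde L_i}).\ }\tag{IV.6}$$

If Eq. (IV.6) is violated, then in this limit the potential reaches

$$V\simeq-\frac{\kappa|\mathcal A|^2}{8\tilde\lambda_i^3}\left[|\mathcal A|^2-2(m^2_{H_u}+m^2_{\tilde L_i})\right]\qquad\text{at}\qquad h\simeq\frac{|\mathcal A|\sqrt\kappa}{2\tilde\lambda_i^{3/2}}.$$

The limit is relevant to neutrino physics. For $\tilde\lambda_i=10^{-5}$, $\lambda=\kappa=0.3$, $y_3=0.05$ and $|\mathcal A|=1$ TeV, one has $\rho\simeq0.035$ and $h\sim10^{10}$ GeV.

The fields in Eq. (IV.3) are those of the UFB-3 direction of Ref. [8], where the singlet was held at 100 GeV. Once the singlet is released, a small $\tilde\lambda_i$ can create a minimum instead of lifting one.

Deep minima controlled by small couplings are also known in models with right-handed sneutrinos [17]. The particular feature here is that $|S|\ll h$, so that $m_S^2$ drops out of the bound, as does the down-type Higgs mass.

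The effect can destroy an otherwise stable vacuum. Take $\bar\lambda=\kappa=0.3$, $\mu=200$ GeV, $\tan\bar\beta=5$ and $A_e=A_u=A_d=0$. Let the slepton masses be 520 GeV and the squark masses exceed 1.1 TeV, and fix the remaining soft terms by Eq. (A.3). The Appendix proves that, with lepton number conserved, this vacuum is an absolute minimum of the complete potential.

Now switch on $0<\tilde\lambda_1\le5\times10^{-4}$, keeping $\bar\lambda$ and the soft terms of the aligned basis fixed. With $y_3=0.052$, Eq. (IV.4) gives $\rho<0.26$. Since $K<2$ and $\varphi_*>10^7$ GeV, the right side of Eq. (IV.2) is below $(1000\ \text{GeV})^2$. But $\mathcal A=1040$ GeV. The vacuum is therefore not the absolute minimum for any $\tilde\lambda_1$ in this range.

### C. A minimum which survives lepton number conservation

A second ray is obtained by cancelling $F_S$ with a small Higgs field. We use the aligned basis, with slepton flavors chosen so that $\lambda_{0jk}=y_j\delta_{jk}$. For $i\ne j$ and $r>0$, set

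$$|c_j|=|E_j|=\varphi,\quad h=r\varphi,\quad\kappa S^2=\bar\lambda n_0h,\quad y_jc_jE_j=-\bar\lambda Sh,\quad|n_i|^2=h^2+\varphi^2-|n_0|^2 .\tag{IV.7}$$

Then $|S|=\epsilon\varphi$ and $|n_0|=\xi\varphi$, where $\epsilon=y_j/(\bar\lambda r)$ and $\xi=\kappa\epsilon^2/(\bar\lambda r)$. We require $\xi^2\le1+r^2$.

The $D$-terms, $F_S$ and $F_{n_0}$ vanish, and $w=\kappa S^3=-y_jn_0c_jE_j$. The lepton number conserving parts of $F_h$, $F_{c_j}$ and $F_{E_j}$ are $w/h$, $-w/c_j$ and $-w/E_j$.

We average $V$ over the phase of $n_i$. This removes all terms linear in the couplings $\lambda_{ijk}$, and some phase gives a value no larger than the average. The average has the form (IV.1), with

$$\begin{aligned}\mathcal A&=\bar A-A_e,\qquad\gamma=\kappa\epsilon^3,\qquad K=2+r^{-2}+\Lambda^2/\gamma^2,\\ \mathcal M^2&=m_{ij}^2+r^2(m^2_{H_u}+m^2_{\ell_i})+\epsilon^2m_S^2+\xi^2(m_H^2-m^2_{\ell_i}),\\ \Lambda^2&=\sum_{k}\left[|\lambda_{kjj}|^2+(1+r^2-\xi^2)\left(|\lambda_{ikj}|^2+|\lambda_{ijk}|^2\right)\right].\end{aligned}\tag{IV.8}$$

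Here $m_{ij}^2=m^2_{\ell_i}+m^2_{\ell_j}+m^2_{E_j}$ is a sum of diagonal soft masses.

In the limit $y_j\to0$ with $\Lambda\ll\gamma$, minimizing $K\mathcal M^2$ over $r$ gives

$$\boxed{\ \left|A_\lambda+\tfrac13A_\kappa-A_e\right|\le\sqrt{m^2_{H_u}+m^2_{\ell_i}}+\sqrt{2\,(m^2_{\ell_i}+m^2_{\ell_j}+m^2_{E_j})}\ .\ }\tag{IV.9}$$

This bound applies to the ordinary NMSSM. The bounds on $A_\lambda$ in Ref. [10] contain $m_H^2$ and relax as it grows, whereas Eq. (IV.9) does not contain it. The UFB-3 analyses of Refs. [9,10] do not find this bound because they set $H_d=0$, whereas here $|n_0|/\varphi=O(y_j^2)$.

Equation (IV.8) also quantifies the lifting discussed in Refs. [6,8]. Lepton number violation raises this ray appreciably only when $\Lambda\gtrsim\kappa(y_j/\bar\lambda r)^3$.

### D. Stability in the entire field space

It remains to decide whether other directions have been missed. Let $m^2_{LLE}$ be the sum of the smallest eigenvalue of $m_E^2$ and the two smallest eigenvalues of $m^2_{AB}$. For complex $a$, define

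$$f_1(a)=|\bar A-a|^2+|a|^2-m_{LH}^2,\qquad f_2(a)=\tfrac12|A_e-a|^2+|a|^2-m_{LLE}^2 .\tag{IV.10}$$

Each inequality $f_k<0$ describes a disc. The two discs exist and overlap if and only if

$$\boxed{\begin{gathered}|\bar A|^2<2m_{LH}^2,\qquad|A_e|^2<3m_{LLE}^2,\\ \left|\frac{\bar A}2-\frac{A_e}3\right|<\sqrt{\frac{m_{LH}^2}2-\frac{|\bar A|^2}4}+\sqrt{\frac{2m_{LLE}^2}3-\frac{2|A_e|^2}9}\ .\end{gathered}}\tag{IV.11}$$

We keep $\bar\lambda$, $\kappa$, the quark couplings, the $A$ parameters and the colorless soft masses fixed, and establish two statements.

*Sufficiency. Suppose that Eq. (IV.11) holds, and that the doublet criterion remains satisfied when $m_\ell^2$ is lowered by some amount $0<\eta<m_\ell^2$. Then there are $y_0>0$ and $M_0$ with the following property. For all $|\lambda_{ABk}|\le y_0$, and all squark soft masses above $M_0$, the regular vacuum is an absolute minimum of the complete potential.*

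*Necessity. If the doublet criterion fails, the regular vacuum is never the absolute minimum. Suppose instead that no $a$ satisfies both $f_1\le0$ and $f_2\le0$, and that $m_H^2$ is not below the second smallest slepton doublet mass. Then there are arbitrarily small $\lambda_{ABk}$ for which the potential takes arbitrarily negative values, whatever the squark masses.*

**Sufficiency at large fields.** Choose $a$ with $f_1,f_2<0$. The identities in the Appendix give $T=\sum_\alpha a_\alpha\phi_\alpha F_\alpha$, with

$$a_S=-\tfrac13A_\kappa,\qquad a_h=\bar A-a,\qquad a_n=a,\qquad a_c=a_E=\tfrac12(A_e-a),\tag{IV.12}$$

and constant coefficients for the squarks. We complete the squares, a device familiar from the early work on CCB minima [3], but retain a fraction $\varepsilon$ of each:

$$|F_\alpha|^2-2\,\mathrm{Re}(a_\alpha\phi_\alpha F_\alpha)\ge\varepsilon|F_\alpha|^2-\frac{|a_\alpha\phi_\alpha|^2}{1-\varepsilon}.$$

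Let $q$ denote all the squark fields and $M$ their smallest soft mass. Then

$$V\ge V_4+\mathcal Q_\varepsilon+M^2|q|^2,\qquad V_4=\varepsilon\left(|F_S|^2+|F_h|^2\right)+V_D .\tag{IV.13}$$

The quadratic form $\mathcal Q_\varepsilon$ consists of the colorless soft masses minus $\sum_\alpha|a_\alpha\phi_\alpha|^2/(1-\varepsilon)$. Neither $V_4$ nor $\mathcal Q_\varepsilon$ depends on $\lambda_{ABk}$ or $M$.

Consider the configurations with $q=0$ and $V_4=0$. There $\kappa S^3=hF_h-SF_S=0$, so $S=0$ and $hn_0=0$. The $D$-terms give

$$|E|=|c|,\qquad|n|^2=h^2+|c|^2,\qquad n^\dagger c=0 .$$

Write $n=|n|\hat n$ and $c=|c|\hat c$. Then

$$n^\dagger m^2n+c^\dagger m^2c=h^2\,\hat n^\dagger m^2\hat n+|c|^2\left(\hat n^\dagger m^2\hat n+\hat c^\dagger m^2\hat c\right).$$

If $h\neq0$, then $\hat n$ is a slepton direction, so the first term is at least $m_\ell^2h^2$. If $c\ne0$, then $\hat n$ and $\hat c$ are orthonormal, so the bracket is at least the sum of the two smallest eigenvalues of $m^2_{AB}$. Therefore

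$$\mathcal Q_0\ge-f_1(a)\,h^2-f_2(a)\,|c|^2,\tag{IV.14}$$

which is positive unless all fields vanish.

On the unit sphere of the gauge-fixed field space, these configurations form a compact set. We may therefore fix $\varepsilon>0$ so small that $\mathcal Q_\varepsilon>0$ on this set. The function $V_4+|q|^2$ then has a positive minimum on the compact part of the sphere where $\mathcal Q_\varepsilon\le0$. Hence there is an $N$ such that $N^2(V_4+|q|^2)+\mathcal Q_\varepsilon>0$ on the whole sphere.

By homogeneity, $V>0$ whenever $\|\phi\|\ge N$ and $M\ge N$. This holds for all $\lambda_{ABk}$. Since the origin has zero energy, the doublet criterion implies $V_{MIN}\le0$, so these configurations lie above the regular vacuum.

**Sufficiency at bounded fields.** Let $\|\phi\|\le N$ and $y=\max|\lambda_{ABk}|\le1$. Every term of $V$ that contains squarks is at least quadratic in them. Apart from the soft masses, these terms are bounded in magnitude by $C|q|^2$, for some constant $C$. Thus $V\ge V|_{q=0}$ once $M^2\ge C$.

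By Eq. (II.3),

$$V|_{q=0}-V_0\ge-2\bar\lambda|S|h\,|\lambda_{0Bk}c_BE_k|-2|A_eW_e| .$$

Since $\lambda_{ABk}$ is antisymmetric in $A$ and $B$, each monomial on the right contains a component of some $\ell_i$ and a component of $E$. The right side is therefore at least $-C'y\,(Y+|E|^2)$, for another constant $C'$.

Choose $y_0$ so that $C'y_0$ is below both $\eta$ and the smallest eigenvalue of $m_E^2$. Then $V$ is bounded below by $V_0$ with reduced slepton masses, which is at least $V_{MIN}$ by assumption. This proves sufficiency.

**Necessity.** The first assertion follows from Sec. III. For the second, note that $\max(f_1,f_2)$ has a positive minimum. At that point, a convex combination $G=\theta f_1+(1-\theta)f_2$ of the functions attaining the maximum is stationary. Since $G$ is convex, it has a positive minimum. By continuity we may take $0<\theta<1$.

Let $a$ minimize $G$, and put

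$$\omega^*=\theta(\bar A-a),\qquad\Omega^*=\tfrac12(1-\theta)(A_e-a).$$

The stationarity of $G$ reads $\omega^*+\Omega^*=a$.

Let $\ell_i$ and $\ell_j$ be the lightest and next lightest slepton doublets, and let $E_j$ denote the lightest singlet slepton. Take the fields

$$n_i=\varphi,\quad h=\sqrt\theta\,\varphi,\quad c_j=E_j=\sqrt{1-\theta}\,\varphi,\quad\kappa S^3=\omega\varphi^2,\quad n_0=\frac{\kappa S^2}{\bar\lambda h}.$$

Take as the only independent nonzero leptonic couplings

$$\lambda_{0jj}=-\frac{\bar\lambda Sh}{c_jE_j}=O(\varphi^{-1/3}),\qquad\lambda_{ijj}=\frac{(\omega+\Omega)\varphi^2}{n_ic_jE_j}=O(\varphi^{-1}).$$

Then $F_S=F_{n_0}=0$, $w=\omega\varphi^2$ and $W_e=\Omega\varphi^2$. The remaining nonzero $F$-terms are $w/h$, $(w+W_e)/n_i$, $W_e/c_j$ and $W_e/E_j$. The $D$-terms and the soft masses of $S$ and $H$ contribute $O(\varphi^{4/3})$. Hence, as $\varphi\to\infty$,

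$$\frac V{\varphi^2}\to\frac{|\omega|^2}\theta+|\omega+\Omega|^2+\frac{2|\Omega|^2}{1-\theta}-2\,\mathrm{Re}(\bar A\omega+A_e\Omega)+\theta m_{LH}^2+(1-\theta)m_{LLE}^2=-G(a)<0 .$$

The couplings tend to zero in this limit, which proves necessity.

In this last argument the leptonic couplings were chosen freely. For prescribed couplings, the necessary conditions are those of Secs. IV B and IV C.

The two descriptions meet in a simple case. Taking $a=\bar A/2$ shows that Eq. (IV.11) reduces to its first inequality whenever

$$\tfrac12\left|A_e-\tfrac12\bar A\right|^2+\tfrac14|\bar A|^2<m_{LLE}^2 .$$

For degenerate sleptons that inequality is the strict form of Eq. (IV.6). In this region the constant 2 in Eq. (IV.6) is therefore optimal, and, for small leptonic couplings and heavy squarks, no other distant direction imposes a further constraint.

## V. CONCLUSIONS

We have replaced the tachyon tests and the examples of Ref. [8] by analytic conditions on the global minimum. In the doublet and singlet sector, these conditions are necessary and sufficient for any size of the aligned couplings $\tilde\lambda_i$. They also delimit the region in which charge breaking can dominate.

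The charged sleptons give two further bounds on the trilinear soft terms. Equation (IV.9) constrains the ordinary NMSSM. Equation (IV.6) appears as soon as a small $\tilde\lambda_i$ is switched on, so that the limit of lepton number conservation is discontinuous as regards absolute stability. Equation (IV.11) completes the list for small leptonic couplings and heavy squarks.

The thresholds $y_0$ and $M_0$ were obtained by compactness, and we have not evaluated them. We have not classified the minima involving light squarks, or given sufficient conditions for misaligned soft terms. A vacuum that violates our bounds may still be long-lived, since the new minima are very distant. Its lifetime and the radiative corrections require a separate study.

## APPENDIX: USEFUL IDENTITIES

Write $Q_j=(u_j,d_j)$ and $W_d=W_d^n+W_d^c$, where the two parts contain $n_A$ and $c_A$ respectively. The superpotential is homogeneous in each group of fields. In the gauge $H_u^+=0$ this gives

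$$\begin{aligned}SF_S&=w-\kappa S^3,&hF_h&=w+W_u,&n\cdot F_n&=w+W_e+W_d^n,&c\cdot F_c&=W_e+W_d^c,\\ E\cdot F_E&=W_e,&U\cdot F_U&=W_u,&d\cdot F_d&=W_d^n,&D\cdot F_D&=W_d .\end{aligned}\tag{A.1}$$

For aligned soft terms, $T=\sum_\alpha a_\alpha\phi_\alpha F_\alpha$ follows with Eq. (IV.12) and

$$a_U=A_u-a_h,\qquad a_D=A_d-a_c,\qquad a_d=a_c-a .\tag{A.2}$$

All other coefficients are zero.

We finally prove the stability claimed for the example of Sec. IV B. Let lepton number be conserved, and take real vacuum values $x$ and $v_u>v_d$. Put

$$a=\mu\tan\bar\beta,\qquad a_h=\mu\cot\bar\beta,\qquad\Delta_0=v_u^2-v_d^2,\qquad d_0=g^2\Delta_0/4,$$

and choose

$$\tfrac13A_\kappa=\kappa x-\frac{\bar\lambda v_uv_d}x,\quad\bar A=a+a_h,\quad m_S^2=\tfrac19A_\kappa^2,\quad m^2_{H_u}=a_h^2-d_0,\quad m_H^2=a^2+d_0 .\tag{A.3}$$

With lepton number conserved, $H\cdot F_H=w+W_e+W_d$ and $\ell\cdot F_\ell=W_e$. We may therefore write $T=\sum_\alpha a_\alpha\phi_\alpha F_\alpha$ with the following nonzero coefficients:

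| Field | $S$ | $H_u$ | $H$ | $\ell_i,\ E$ | $U$ | $D$ |
|---|---|---|---|---|---|---|
| $a_\alpha$ | $-A_\kappa/3$ | $a_h$ | $a$ | $(A_e-a)/2$ | $A_u-a_h$ | $A_d-a$ |

Completing the squares gives

$$V\ge V_D+\sum_\alpha(m_\alpha^2-|a_\alpha|^2)|\phi_\alpha|^2 .$$

With the squark contributions included in $D_1$ and $D_2$, we also have

$$V_D\ge\frac{\Delta_0}4\left(g_1^2D_1+g_2^2D_2\right)-\frac{g^2\Delta_0^2}8 .$$

The first term shifts the squared mass of $h$ by $+d_0$, leaves that of $S$ unchanged, and lowers no other squared mass by more than $d_0$. Hence $V\ge-g^2\Delta_0^2/8$ everywhere, for any Yukawa couplings, provided each sfermion satisfies $m_\alpha^2\ge|a_\alpha|^2+d_0$.

At the regular vacuum, $F_\alpha=(a_\alpha\phi_\alpha)^*$ and $D_1=D_2=\Delta_0$, so equality holds there. In the example, $a=1000$ GeV, $a_h=40$ GeV and $d_0\simeq(62\ \text{GeV})^2$, and the sfermion conditions are satisfied.
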